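# Breaking the factor 2 for maximin-share allocation of chores to arriving agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A known set of indivisible chores must be allocated to $n$ agents who arrive online, with additive costs fixed by an oblivious adversary. Li, Wang and Wu achieved an expected ex-post maximin-share ratio of $2+o(1)$ and proved a lower bound of $3/2-o(1)$. We give an algorithm with expected ratio $7/4+o(1)$. The same algorithm has ratio at most $2$, with no lower-order term, except with probability $e^{-\Omega(n)}$. In this second guarantee, both the ratio and the order of the exponent are optimal.

## 1. Introduction

The chore set $M$ and the number $n$ of agents are known in advance. In round $i=1,\dots,n$, agent $i$ reveals a nonnegative additive cost function $c_i$ and irrevocably receives a bundle $X_i$. Every chore must be allocated by the end. The cost functions are fixed before the algorithm makes its random choices.

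The maximin share (MMS) $\mu_i$ is the minimum, over partitions of $M$ into $n$ bundles, of the largest $c_i$-cost of a bundle. The ex-post ratio is
$$\rho=\max\Big\{1,\ \max_{i:\mu_i>0}c_i(X_i)/\mu_i\Big\}.$$
Always $\rho\le n$.

**Previous results.** No deterministic algorithm achieves a ratio below $n$ (Li, Lin, Miao and Wu [2]). To our knowledge, the best randomized bounds are those of Li, Wang and Wu [3]:

- For additive costs, $\mathbb E\rho\le 2+(4+o(1))\sqrt{\log n/n}$. The same bound on $\rho$ holds with probability at least $1-1/n$.
- For binary costs, one algorithm has $\mathbb E\rho\le 3/2+o(1)$, and a variant has $\Pr[\rho>2]\le e^{-n/48}$.
- Every algorithm has a binary instance with $\mathbb E\rho\ge 3/2-o(1)$, and one with $\Pr[\rho\ge2]\ge 1/8-o(1)$.

These results leave open whether the limiting expected ratio for additive costs can be smaller than $2$. We show that it can.

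**Theorem 1.** There is a randomized online algorithm such that, for all sufficiently large $n$ and every instance with nonnegative additive costs,

(a) $\mathbb E\rho\le \frac74+O(n^{-1/20})$;

(b) $\Pr[\rho>2]\le e^{-\Omega(n)}$.

All implied constants are absolute, and the algorithm never computes an MMS value. By the lower bound of [3], the ratio $2$ in (b) cannot be reduced. The order of the exponent cannot be improved either.

**Proposition 2.** For $n\ge7$, every randomized online algorithm has a binary instance with $\Pr[\rho>2]\ge 2^{-30n}$.

Theorem 1 is asymptotic, with large implied constants, and does not improve the bounds of [3] for small $n$. The optimal limiting expected ratio now lies in $[3/2,7/4]$; we do not determine it.

**Approach.** Two costly chores can already give an agent ratio $2$. We therefore route costly chores through a queue, from which agents take one chore each. The number of chores entering the queue is $n+D$, where $\operatorname{Var}D\le-4\mathbb ED$ in the critical case.

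Some agents have too much cost in cheaper chores to take part in this process. The first few of them, if they arrive early, instead take a random bundle of cost at most $3/2$. We show that this bundle is at least as likely to hit any fixed set of $n$ chores twice as to miss it. Together, these facts give ratio at most $3/2$ with probability at least $1/2-o(1)$. If there are many such agents, allowing the later ones cost $7/4$ creates enough slack to succeed with probability $1-o(1)$.

We borrow scheduled pairwise rounding and a random switching point from [3].

## 2. Preliminaries

By adding zero-cost chores, assume $|M|>n$. Call a cost function $c$ *normalized* if:

1. $c(e)\le1$ for all $e$, and $c(M)\le n$;
2. at most $n$ chores cost more than $1/2$;
3. $|\{e:c(e)>1/8\}|+7\,|\{e:c(e)>7/8\}|\le 8n$.

The function $c_i/\mu_i$ is normalized. For condition 3, each bundle of an MMS partition contributes at most $8$.

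We divide each nonzero $c_i$ by the smallest number that makes it normalized. This number is at most $\mu_i$, and it equals $c_i(M)/n$ or one of $c_i(e),\frac87c_i(e),2c_i(e),8c_i(e)$ for some $e$. (Compare the chore share of Feige and Huang [1].) From now on all costs are normalized, and it suffices to bound $\max_i c_i(X_i)$.

Let $T_i$ be the $n$ costliest chores for agent $i$, with ties broken in a fixed way. Chores outside $T_i$ cost at most $1/2$. Call such a chore *medium* if it costs more than $1/8$, and *light* otherwise.

Put $\eta=1/200$. An agent is *tight* if at least $(1-\eta)n$ chores cost her more than $7/8$, and *loose* otherwise. Every agent has at most $8n$ medium chores. A tight agent satisfies
$$c_i(M\setminus T_i)\le(1/8+\eta)n,\qquad \#\{\text{medium chores}\}\le 8\eta n. \tag{1}$$

We use the weighted pairwise rounding of [3, Section 4.1], a form of Srinivasan's dependent rounding [5].

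**Lemma 3 ([3]).** Given a finite set $G$, weights $\omega\ge0$ and a rate $r\in[0,1]$, one can sample $X\subseteq G$ such that:

- each element is selected with probability $r$;
- $\omega(X)\le r\,\omega(G)+\max_e\omega(e)$, and for unit weights $|X|\in\{\lfloor r|G|\rfloor,\lceil r|G|\rceil\}$;
- $\mathbb E\prod_{e\in G\setminus X}z_e\le\prod_{e\in G}(r+(1-r)z_e)$ whenever all $z_e\ge1$.

The procedure preserves the weighted sum until at most one coordinate is fractional, which gives the second property. Zero-weight elements are sampled independently. Applying the third property to two elements shows that distinct selection indicators have nonpositive covariance.

## 3. Two probabilistic lemmas

### A random bundle of cost 3/2

Fix a normalized $c$, with set $T$ of $n$ costliest chores. Independently draw $e_0$ uniformly from $T$ and $e_1,e_2,\dots$ uniformly from $M\setminus T$. Call the term $e_j$ *accepted* if
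$$c(e_0)+\dots+c(e_j)\le 3/2.$$
The *prefix bundle* is the set of accepted chores. It costs at most $3/2$ and contains $e_0$.

**Lemma 4.** Let $C\subseteq M$ have size $n$. Let $Y$ be the minimum of $2$ and the number of accepted terms in $C$, counted with multiplicity. Then $\mathbb EY\ge1$.

**Proof.** Put $x=|C\setminus T|/n=\Pr[e_0\notin C]$. The case $x=0$ is trivial, so assume $x>0$.

*Step 1: reduction to two inequalities.* Use doubled sizes $z(e)=2c(e)$, so the capacity is $3$. Define
$$u=\max_{e\notin T}z(e)\in[0,1],\qquad v=1-u,\qquad w=\frac{z(M\setminus(T\cup C))}{|C\setminus T|},\qquad d=2-z(e_0).$$
Since $z(e_0)\ge u$, we have $0\le d\le1+v$.

In the sequence $e_1,e_2,\dots$, let $z_1$ be the size of the first term in $C$. Let $A_1$ be the total size before that term, and $A_2$ the total size strictly between the first two terms in $C$. The variables $e_0,z_1,A_1,A_2$ are independent. Since $z(M)\le 2n$,
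$$x(w+\mathbb Ez_1)=z(M\setminus T)/n\le\mathbb Ed. \tag{2}$$

Define
$$f(y)=\Pr[A_1\le y],\qquad g(y)=f(y)+\Pr[A_1+A_2\le y-u].$$
Condition on $e_0$ and $z_1$, and put $y=1+d-z_1\in[d+v,\,d+1]$. The conditional mean of $Y$ is at least $1+f(y)$ if $e_0\in C$, and at least $g(y)$ otherwise.

Put $a=1+2v$ and $K=(1+v)(a+w)/a$. We will prove
$$Kf(d+v)\ge d\qquad(0\le d\le 1+v), \tag{3}$$
$$K(g(y)-1)\ge y-1-w\qquad(v\le y\le2+v). \tag{4}$$
These imply $K(\mathbb EY-1)\ge\mathbb Ed-x(\mathbb Ez_1+w)$, which is nonnegative by (2).

If $w=0$, then $A_1=A_2=0$ and $K=1+v$, so (3) and (4) are immediate. Assume $w>0$.

*Step 2: three estimates.* We claim that
$$f(y)\ge \frac{y}{y+w}\qquad(y\ge0), \tag{5}$$
$$(w+y-u)\,g(y)\ge y+(y-2u)f(y)\qquad(y\ge u), \tag{6}$$
$$f(y)\ge1-\Big(\frac w{1+w}\Big)^y\qquad(y\ge0). \tag{7}$$

Read $e_1,e_2,\dots$ in order. Call terms in $C$ *hits*, and call the total size of the other terms read so far the *load*. By Wald's identity, at any stopping time of finite mean, the expected load is $w$ times the expected number of hits.

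Stop at the first hit or when the load exceeds $y$. This gives $wf\ge y(1-f)$, which is (5).

For (6), stop as soon as there is no hit and the load exceeds $y$, or there is one hit and the load exceeds $y-u$, or there are two hits. The expected number of hits is $g$. The first two outcomes have probabilities $1-f$ and $2f-g$. Hence $wg\ge(1-f)y+(2f-g)(y-u)$, which is (6).

Inequality (7) is a Lundberg-type bound. Consider the process that equals $(1+1/w)^{\text{load}}$ before the first hit and $0$ from then on. By convexity, $(1+1/w)^s\le1+s/w$ for $s\in[0,1]$. So its one-step multiplier has mean at most
$$\Pr[e_1\notin C]+\mathbb E[z(e_1)\mathbf 1_{e_1\notin C}]/w=1.$$
The maximal inequality for nonnegative supermartingales gives (7).

*Step 3: verification.* By (5), $Kf(d+v)\ge K(d+v)/(d+v+w)$. The right side is concave in $d$, is nonnegative at $d=0$, and equals $d$ at $d=1+v$. This proves (3).

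For (4), put $\Delta=K-1-w=v(a-w)/a$. We must show $Kg(y)\ge y+\Delta$. Since $a=u+3v$,
$$w\Delta\le va/4\le v\max(u,v). \tag{8}$$

**Case 1: $y<u$.** Here $v\le y<u=1-v$, so $y(1-y)\ge uv\ge w\Delta$. This rearranges to $Ky/(y+w)\ge y+\Delta$. Now use $g\ge f$ and (5).

**Case 2: $u\le y\le2u$.** Suppose first that $y\le u+w$. Using $f\le g$ in (6) gives $g\ge y/(w+u)$. Moreover,
$$Ky-(y+\Delta)(w+u)=vy-\Delta(w+u-y)\ge0,$$
by (8), because $0\le w+u-y\le w$ and $y\ge\max(u,v)$.

Suppose instead that $y>u+w$. Using $f\le1$ in (6) gives
$$g-1\ge\frac{y-u-w}{y-u+w}>0.$$
Here $w<y-u\le1\le a$, so $\Delta\ge0$ and $K\ge y-u+w$. Therefore $K(g-1)\ge y-u-w\ge y-1-w$.

**Case 3: $y>2u$.** Put $s=y-2u\in(0,3v]$ and $B=(a-w)(w-u)/a$. Then
$$B\le\frac{(a-u)^2}{4a}=\frac{9v^2}{4a}\le\frac{3v}4\le y.$$
By (6), it suffices to show that $Kf(y)s$ is at least
$$(y+\Delta)(w+y-u)-Ky=ys-v(y-B).$$
Since $v\ge s/3$ and $y\ge B$, it is enough to prove
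$$3Kf(y)\ge2y+B. \tag{9}$$

First let $\max(2u,v)\le y\le1$, or let $y=1$. In both situations $a\le7y/2$ and $a-y\ge2v$. Since $(1+v)/a\ge2/3$,
$$\frac{3Ky}{y+w}\ge2y+\frac{2y(a-y)}{y+w}.$$
If $w\ge a$, then $B\le0$. If $w<a$, then $y+w\le 9y/2$, so the last fraction is at least $8v/9\ge B$. Thus (5) proves (9) for these $y$.

It remains to treat $1\le y\le2+v$. Replace $f$ by the lower bound (7). This bound is concave in $y$ and agrees with (5) at $y=1$. So we need only check $y=2+v$. At that point, direct expansion gives
$$3K-2y-B=\frac{w(a+w)}a=\frac{Kw}{y-1}.$$
The required inequality is therefore $w^{y-1}/(1+w)^y\le 1/(3(y-1))$. Its left side is largest at $w=y-1$, where it equals $(1-1/y)^y/(y-1)$. Since $y\le3$, we have $(1-1/y)^y\le8/27<1/3$. This proves (9), and hence the lemma. ∎

### A median inequality

**Lemma 5.** Let $D$ be integer-valued, with $\mathbb ED=-\sigma\le0$ and $\operatorname{Var}D\le4\sigma$. Let $W$ be independent of $D$, and suppose $W$ is a finite sum of independent $\{-1,0,1\}$-valued variables with nonpositive means. Then $\Pr[D+W\ge1]\le1/2$.

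**Proof.** Each summand of $W$ is stochastically dominated by the symmetric $\{-1,0,1\}$-valued variable with the same probability of $+1$. Make these replacements and condition on which summands are nonzero. We may then assume that $W$ is a sum of $r\ge0$ independent uniform signs.

Let $p$ be the largest atom of $W$. For every integer $j$,
$$\Pr[W\ge1-j]\le\frac12+\frac p2\max(j,-1). \tag{10}$$
Indeed, for even $r$, the left side is at most $(1-p)/2$ when $j\le0$, and at most $(1-p)/2+p\lceil j/2\rceil$ when $j\ge1$. For odd $r$, it is at most $1/2-p$ when $j\le-1$, and at most $1/2+p\lfloor j/2\rfloor$ when $j\ge0$.

As in Scarf's mean–variance bound [4], use $y^+\le(y+b)^2/(4b)$ with $b=1+\sigma$. This gives
$$\mathbb E(D+1)^+\le\frac{\operatorname{Var}D+4}{4(1+\sigma)}\le1.$$
So $\mathbb E\max(D,-1)\le0$. Now average (10) over $j=D$. ∎

## 4. The algorithm

Set
$$\varepsilon=10^{-4},\quad\delta=10^{-8},\quad L=\lfloor n^{1/5}\rfloor,\quad t_0=\lfloor n^{1/4}\rfloor,\quad k=2\lfloor\varepsilon n/20\rfloor,$$
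$$n_1=\Big\lfloor\frac{(1-\delta)n}{1+\varepsilon}\Big\rfloor,\qquad n_2=n_1+k,\qquad n_3=n_2+k.$$
There are four consecutive phases, called *main*, *tail*, *sweep* and *final*. They end in rounds $n_1,n_2,n_3,n$, respectively. The final phase has at least $3\varepsilon n/4$ rounds.

Draw $J$ uniformly from $\{1,\dots,L\}$. Classify the first $n_2$ agents, and their rounds, as follows.

- The first $J$ loose agents of the main phase (all of them, if there are fewer) are *special*. A special agent is *early* if she arrives by round $t_0$.
- The other loose agents of the main phase are *direct*. Let $F$ be their number.
- Tight agents of the main phase, and all agents of the tail phase, are *queueing* agents.

Until the last step of Section 7, we condition on $J$. This classification is then deterministic.

### The schedule

Put $S_1=1$ and $S_{t+1}=(1-h_t)S_t$, where
$$h_t=\begin{cases}0&\text{in special rounds},\\ (1+\varepsilon)/(nS_t)&\text{in other main rounds},\\ \min\{\eta/(nS_t),\,n^{-2/3}\}&\text{in tail rounds}.\end{cases}$$
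Each nonspecial main round decreases $S_t$ by $(1+\varepsilon)/n$. Hence $\delta\le S_{n_1+1}\le\delta+o(1)$.

At most $(\delta/\eta+o(1))n\le k/2$ tail rounds decrease $S_t$ by $\eta/n$. The others multiply it by $1-n^{-2/3}$. Thus
$$S_{n_2+1}\le e^{-\Omega(n^{1/3})},\qquad\sum_{t\le n_1}h_t^2=O(1/n),\qquad\sum_{t\le n_2}h_t^2=O(n^{-1/3}). \tag{11}$$

### A virtual process

This process ignores the actual allocation. It starts from $R_1=M$. In round $t\le n_2$ it selects disjoint sets $P_t,Q_t\subseteq R_t$ and deletes them to obtain $R_{t+1}$.

To *sample* a class of chores means to apply Lemma 3 to its intersection with $R_t$, using fresh randomness. Each nonspecial round also independently draws one of the *modes* listed below. Write $h=h_t$.

**Special round.** Set $P_t=Q_t=\varnothing$.

**Queueing round.** Obtain $Q_t$ by sampling $T_t$ at rate $h$ with unit weights. Independently obtain $P_t$ using one of two modes:

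- With probability $1/6$, sample the medium chores at rate $12h$ with unit weights.
- With probability $5/6$, sample the light chores at rate $12h/5$ with weights $c_t$.

Each chore in $R_t\setminus T_t$ is thus selected with probability $2h$.

**Direct round.** Call a chore *huge* if it costs more than $7/8$, *big* if its cost lies in $(1/2,7/8]$, and *small* otherwise. Suppose $M$ contains $an$ huge chores, $bn$ big chores, and small chores of total cost $\tau n$. Then $a<1-\eta$, $a+b\le1$ and $\tau\le1-7a/8-b/2$. Put
$$p_1=a+2\varepsilon,\qquad p_2=b/2+\varepsilon,\qquad p_3=1-p_1-p_2\ge\eta/2-3\varepsilon>0,$$
$$Z=\frac{p_1+5p_3}4=\frac54-a-\frac{5b}8-\frac{13\varepsilon}4\ge\tau+\frac1{10}.$$
Set $Q_t=\varnothing$, and obtain $P_t$ using one of three modes:

- With probability $p_1$, sample the huge chores at rate $h/p_1$ and the small chores at rate $h/(4Z)$.
- With probability $p_2$, sample the big chores at rate $h/p_2$.
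- With probability $p_3$, sample the small chores at rate $5h/(4Z)$.

Use unit weights for huge and big chores, and weights $c_t$ for small ones. Every chore in $R_t$ is selected with probability exactly $h$.

All rates are $O(h_t)=o(1)$, so the process is well defined for large $n$. Also $\Pr[e\in R_t]\le S_t$ for every chore $e$.

### The actual allocation

We maintain a queue, initially empty. Allocated chores are always removed from the queue and omitted from any later instruction. An agent *serves* by taking one chore from the queue, if it is nonempty.

1. An early special agent draws a prefix bundle from the whole of $M$, with fresh randomness, and takes it. Any other special agent only serves.
2. A direct agent takes $P_t$.
3. A queueing agent takes $P_t$, adds $Q_t$ to the queue, and serves. There is one exception: in a tail round with $|Q_t|>1$ or $c_t(P_t)>1/2$, she only serves.
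4. At the start of the sweep phase, call the unallocated chores outside the queue *leftovers*. Give them independent uniform labels in $\{1,\dots,k\}$ and sort them by label. Each sweep agent takes the longest prefix of the remaining list that costs her at most $1$, and serves.
5. In final round $t$, if the queue has length $\ell$, the agent takes $\lceil\ell/(n-t+1)\rceil$ chores from it. Agent $n$ also takes any remaining leftovers.

The algorithm is online and allocates every chore.

## 5. Concentration and the ratio 2

**Lemma 6.** Fix $\omega:M\to[0,1]$ with $\omega(M)\le8n$, and put $N_t=\max\{nS_t,n^{2/3}\}$. Then
$$\omega(R_t)\le S_t\,\omega(M)+\varepsilon N_t/10, \tag{12}$$
except with probability $e^{-\Omega(n)}$ if $t\le n_1+1$, and $e^{-\Omega(n^{1/3})}$ if $t\le n_2+1$.

**Proof.** Let $r_j(e)$ be the rate that the mode of round $j$ assigns to the class of $e$, or zero if that class is not sampled. For fixed $e$, these variables are independent across rounds. They are $O(h_j)$ and have means at least $h_j$.

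Put $s(e)=\prod_{j<t}(1-r_j(e))$ and $H=\sum_{j<t}h_j^2$. The claim is trivial if $H=0$. By (11), $\exp(-\sum_{j<t}h_j)=(1+o(1))S_t$. Hoeffding's inequality therefore gives
$$\Pr[s(e)>(1+\varepsilon/200)S_t]\le e^{-\Omega(1/H)}.$$
By Markov's inequality, such exceptional chores have total weight at most $1$, except with probability $8ne^{-\Omega(1/H)}$. When they do,
$$\sum_es(e)\omega(e)\le S_t\,\omega(M)+\varepsilon N_t/20=O(N_t).$$

Now condition on the modes. Iterating Lemma 3 gives
$$\mathbb E\prod_{e\in R_t}z_e\le\prod_{e\in M}\big(1-s(e)+s(e)z_e\big)\qquad(z_e\ge1).$$
Hence $\omega(R_t)$ obeys the Chernoff upper-tail bound for independent retention with probabilities $s(e)$. A further deviation of $\varepsilon N_t/20$ has probability $e^{-\Omega(N_t)}$. The lemma follows from (11). ∎

In each round, apply Lemma 6 to every class that may be sampled, with its sampling weights extended by zero. Let $\mathcal E_1$ be the event that (12) holds for all these classes in the main phase, and also holds at $t=n_1+1$ for the cost function of every sweep agent. Let $\mathcal E_2$ be the event that it holds for all classes in the tail phase. Then
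$$\Pr[\mathcal E_1^c]\le e^{-\Omega(n)},\qquad\Pr[\mathcal E_2^c]\le e^{-\Omega(n^{1/3})}.$$

Since $h_tN_t\le2$, inequality (12) implies $h_t\omega(R_t)\le h_tS_t\omega(M)+\varepsilon/5$. Combining this with (1) and Lemma 3 gives the following bounds.

- **Main queueing rounds, on $\mathcal E_1$.** We have $h_t|R_t\cap T_t|\le1+6\varepsilon/5$. At most one medium chore is selected, since $12(8\eta(1+\varepsilon)+\varepsilon/5)<1$. A light sample costs at most
$$\tfrac{12}5\big((1+\varepsilon)(\tfrac18+\eta)+\tfrac\varepsilon5\big)+\tfrac18<\tfrac12.$$
So $c_t(P_t)\le1/2$.
- **Tail rounds, on $\mathcal E_2$.** The same computation with $nh_tS_t\le\eta$ gives $|Q_t|\le1$ and $c_t(P_t)\le1/2$. So the exception in rule 3 never applies.
- **Direct rounds, on $\mathcal E_1$.** The first mode selects at most one huge chore, and the second selects at most two big chores. The remaining small chores have total cost at most $Z/h_t$. The three modes therefore cost at most $1+\frac14+\frac12$, $2\cdot\frac78$ and $\frac54+\frac12$. Each of these equals $7/4$.

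Thus, on $\mathcal E_1$, direct agents pay at most $7/4$, and special and queueing agents pay at most $3/2$. For tail agents, rule 3 enforces this even when $\mathcal E_2$ fails.

**Proof of Theorem 1(b).** Sweep agents always pay at most $2$. It remains to bound the cost of the final agents.

*The queue is short.* Only main queueing rounds can increase its length. When $h_t|R_t\cap T_t|\le1+6\varepsilon/5$, the increase is at most one, and it occurs with conditional probability at most $6\varepsilon/5$. By comparison with a binomial variable, the queue has length at most $3\varepsilon n/2$ after round $n_3$, except with probability $e^{-\Omega(n)}$. Each final agent then takes at most two chores from it.

*The sweep removes all leftovers.* Condition on the history before the labels are drawn, and assume $\mathcal E_1$. The leftovers lie in $R_{n_1+1}$, so their total cost is at most $2\delta n$ for each sweep agent.

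Suppose some leftover survives the sweep. For every sweep agent, her prefix together with the next chore then costs her more than $1$. That next chore is taken by the following sweep agent, if there is one. Hence these extended prefixes are disjoint for the first, third, …, $(k-1)$st sweep agents.

Number these agents $j=1,\dots,k/2$, and write $c^{(j)}$ for their costs. The labels of their extended prefixes lie in intervals $[a_j,b_j]$ with
$$1\le a_1\le b_1\le a_2\le\dots\le b_{k/2}\le k.$$
There are at most $4^k$ such sequences. For a fixed sequence, put
$$U=\sum_{e\text{ leftover}}\max\{c^{(j)}(e):\operatorname{label}(e)\in[a_j,b_j]\},$$
where an empty maximum is zero. The summands are independent and lie in $[0,1]$. Since $\sum_j(b_j-a_j+1)\le3k/2$, we have $\mathbb EU\le3\delta n$.

Survival of a leftover requires $U>k/2$ for some sequence. By Chernoff's bound and a union bound, this has probability at most
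$$4^k(6e\delta n/k)^{k/2}=(96e\delta n/k)^{k/2}=e^{-\Omega(n)},$$
because $96e\delta n/k<0.27$ for large $n$. ∎

## 6. The number of queued chores

Let $Q=\bigcup_tQ_t$. Write $Q_{<t}$, $Q_{\ge t}$ and so on for partial unions. Put
$$D=|Q|-n,\qquad\sigma=-\mathbb ED,\qquad q(e)=\Pr[e\in Q].$$

**Lemma 7.**

1. $\sum_eq(e)(1-q(e))\le3\sigma$ and $\sigma\ge(1+\varepsilon)F$.
2. $\operatorname{Var}D\le4\sigma+O(F)$. In particular, $\operatorname{Var}D=O(\sigma)$ always, and $\operatorname{Var}D\le4\sigma$ if $F=0$.
3. $\operatorname{Var}|Q_{<t}|=O(t)$.
4. There is a deterministic set $C$ of $n$ chores with $\mathbb E|C\setminus Q|\le4\sigma$.

**Proof.** Define $q_{n_2+1}=0$ and, going backwards,
$$q_t(e)=\begin{cases}h_t+(1-h_t)q_{t+1}(e)&\text{if $t$ is queueing and }e\in T_t,\\ (1-2h_t)q_{t+1}(e)&\text{if $t$ is queueing and }e\notin T_t,\\ (1-h_t)q_{t+1}(e)&\text{otherwise}.\end{cases}$$
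Given any history of the virtual process with $e\in R_t$, the probability that $e\in Q$ is $q_t(e)$. In particular, $q=q_1$.

*Part 1.* Let $G(x)=x+x(1-x)/3$. On $[0,1]$, this function is increasing and concave, and
$$(1-x)G'(x)\le\tfrac43(1-G(x)),\qquad2xG'(x)\ge\tfrac43G(x).$$
In a queueing round, the tangent bound at $q_{t+1}(e)$ therefore gives
$$G(q_t(e))\le(1-\tfrac43h_t)\,G(q_{t+1}(e))+\tfrac43h_t\mathbf 1_{e\in T_t}.$$
In other rounds, $G(q_t(e))\le G(q_{t+1}(e))$. Since $|T_t|=n$, backward induction yields
$$\sum_eq_t(e)\le\sum_eG(q_t(e))\le n. \tag{13}$$
At $t=1$, this is the first assertion.

Put $d_t=n-\sum_eq_t(e)$. For queueing rounds, put
$$\beta_t=h_tS_t\sum_{e\notin T_t}q_{t+1}(e).$$
The recursion shows that $S_td_t-S_{t+1}d_{t+1}$ equals $\beta_t$ in a queueing round, $1+\varepsilon$ in a direct round, and $0$ in a special round. Telescoping gives
$$\sigma=d_1\ge\sum_{t\text{ queueing}}\beta_t+(1+\varepsilon)F. \tag{14}$$

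*Part 2.* Given the modes, distinct chores $e,f\in R_j$ both survive round $j$ with probability at most $(1-r_j(e))(1-r_j(f))$. The mean of this expression is at most $1-2h_j+O(h_j^2)$. By independence of the modes and (11),
$$\Pr[e,f\in R_t]\le(1+o(1))S_t^2. \tag{15}$$

The process $\mathbf 1_{e\in Q_{<t}}+q_t(e)\mathbf 1_{e\in R_t}$ is a martingale ending at $\mathbf 1_{e\in Q}$. Denote its increment in round $t$ by $I_t(e)$. Increments from different rounds are orthogonal, so
$$\operatorname{Var}|Q|=\sum_eq(e)(1-q(e))+\sum_t\sum_{e\ne f}\mathbb E[I_t(e)I_t(f)]. \tag{16}$$

If $e\notin R_t$, then $I_t(e)=0$. Otherwise $I_t(e)$ is the centered selection indicator of $e$ times a coefficient. The coefficient is $1-q_{t+1}(e)$ if $t$ is queueing and $e\in T_t$, and $-q_{t+1}(e)$ otherwise.

Consider a queueing round. Pairs within $T_t$ contribute at most zero to (16), and so do medium–light pairs. Pairs with exactly one member in $T_t$ contribute zero, by independence. The conditional covariance of the selection indicators is at most
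$$\tfrac16(12h_t)^2-4h_t^2=20h_t^2$$
for two medium chores, and at most
$$\tfrac56(12h_t/5)^2-4h_t^2=\tfrac45h_t^2$$
for two light chores.

Split $\beta_t=\beta'+\beta''$ into its medium and light parts. The bounds on the number of medium chores give $\beta'\le8\eta(1+\varepsilon)=(1+\varepsilon)/25$, in both the main and tail phases. By (13), $\beta''\le1+\varepsilon$. Using (15), the round contributes at most
$$(1+o(1))\big(20\beta'^2+\tfrac45\beta''^2\big)\le(1+o(1))\tfrac45(1+\varepsilon)\beta_t\le\beta_t.$$

In a direct round, all conditional covariances are at most $O(h_t^2)$. By (13) and (15), the round contributes at most $O(h_t^2S_t^2n^2)=O(1)$. Part 2 now follows from part 1, (14) and (16).

*Part 3.* Start the backward recursion from zero at time $t$. The resulting probabilities are no larger than the $q_j(e)$. In the analogue of (16), the first sum is at most $\mathbb E|Q_{<t}|\le2t$. Each round contributes at most $O(1)$, by the estimates just given.

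*Part 4.* Let $C$ consist of the $n$ chores with largest $q(e)$, and let $q^*=\min_{e\in C}q(e)$. Put
$$A=\sum_{e\in C}(1-q(e)),\qquad B=\sum_{e\notin C}q(e).$$
Then $A=B+\sigma$, and part 1 gives $3\sigma\ge q^*A+(1-q^*)B\ge B$. Thus $\mathbb E|C\setminus Q|=A\le4\sigma$. ∎

## 7. The expected ratio

Call a run *successful* if all of the following hold:

- $\mathcal E_1$ and $\mathcal E_2$ occur;
- $R_{n_2+1}$ costs the first sweep agent at most $1/2$;
- after round $n_3$, the queue has length at most $n-n_3$.

In a successful run, the first sweep agent takes all leftovers, and each final agent takes at most one chore. Consequently,
$$\text{success implies }\rho\le7/4,\qquad\text{success with }F=0\text{ implies }\rho\le3/2. \tag{17}$$
The first two conditions fail with probability $e^{-\Omega(n^{1/3})}$, by Section 5, (11) and Markov's inequality. We now study the third.

### Step 1: reduction to one counting inequality

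Let $J_0$ be the number of early special agents. Let $\Gamma\subseteq Q_{>t_0}$ be any set, possibly random, of chores allocated to them. The chores of $\Gamma$ never enter the actual queue.

Let $V_t$ count the agents in rounds $t,\dots,n$ who are neither direct nor early special. The third success condition holds if
$$|Q_{\ge t}\setminus\Gamma|\le V_t\qquad\text{for all }t. \tag{18}$$
To see this, let $t-1\le n_3$ be the last round in which a serving agent found the queue empty, with $t=1$ if there is none. Each later serving agent up to round $n_3$ removes one chore. So (18) leaves at most $n-n_3$ chores in the queue.

For $t=1$, condition (18) reads
$$D+F+J_0-|\Gamma|\le0. \tag{19}$$
We claim that, outside an event of probability $O(n^{-1/8})$, (19) implies all of (18).

**Rounds $t\le t_0$.** Here $\mathbb E|T_t\setminus R_t|=O(t_0)$. By Markov's inequality and a union bound, $|T_t\setminus R_t|\le\varepsilon n/2$ for all these $t$, except with probability $O(t_0^2/n)$. Every queueing round up to $t_0$ then has $h_t|R_t\cap T_t|\ge1$, and hence $|Q_t|\ge1$. These are the only serving rounds up to $t_0$. Thus $|Q_{<t}|\ge V_1-V_t$, and (18) follows from (19).

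**Rounds $t>n_1$.** Every round from $t$ on is counted in $V_t$. On $\mathcal E_2$, each contributes at most one chore to $Q$. So (18) holds.

**Rounds $t_0<t\le n_1$.** Let $F_t$ count the direct rounds from $t$ on, so $V_t=n-t+1-F_t$. Since $\mathbb E|Q_j|\le n(S_j-S_{j+1})$, and direct rounds add nothing to $Q$,
$$\mathbb E|Q_{\ge t}|\le nS_t-(1+\varepsilon)F_t\le n-(1+\varepsilon)(t-1-L+F_t).$$
As $L=o(t_0)$, the gap $\gamma_t=V_t-\mathbb E|Q_{\ge t}|$ is at least $\varepsilon(t+F_t)/2$. Also $\gamma_t\ge\sigma-t-F_t$. Together these give $\gamma_t\ge\varepsilon(t+\sigma)/5$.

A violation of (18) at such a $t$ therefore requires
$$|Q|-\mathbb E|Q|>\varepsilon(t_0+\sigma)/10\qquad\text{or}\qquad\mathbb E|Q_{<t}|-|Q_{<t}|>\varepsilon t/10.$$
The first event does not depend on $t$. It has probability $O(1/t_0)$, by Lemma 7(2) and Chebyshev's inequality.

For the second event, put $j=\lfloor\sqrt t\rfloor$. We have $\mathbb E|Q_{<t}|-\mathbb E|Q_{<j^2}|\le4j$. So the event implies $\mathbb E|Q_{<j^2}|-|Q_{<j^2}|>\varepsilon j^2/20$, which has probability $O(j^{-2})$ by Lemma 7(3). Summing over $j\ge\lfloor\sqrt{t_0}\rfloor$ gives $O(n^{-1/8})$. This proves the claim.

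### Step 2: the probability of (19)

**Suppose $\sigma>\sqrt n$.** Take $\Gamma=\varnothing$. By Lemma 7(1), $\sigma-F\ge\varepsilon\sigma/2$, while $J_0\le L=o(\sigma)$. Since $\operatorname{Var}D=O(\sigma)$, Chebyshev's inequality shows that (19) fails with probability $O(1/\sigma)=O(n^{-1/2})$.

**Suppose $\sigma\le\sqrt n$.** Take the deterministic set $C$ from Lemma 7(4). Then
$$\mathbb E|C\setminus Q_{>t_0}|\le4\sigma+2t_0=O(\sqrt n).$$

Let $I$ be the set of early special agents $i$ with $|C\setminus T_i|\ge n^{3/4}$. For $i\in I$, let $Y_i$ be the variable of Lemma 4, and mark her first $Y_i$ accepted terms in $C$. For an early special agent outside $I$, mark only her initial term $e_0$.

Every marked term is among the following *candidates*: the initial term of each early special agent and, for $i\in I$, the first two later terms of her sequence that lie in $C$. There are at most $3L$ candidates. They are independent of each other and of the virtual process. Each is uniform on a fixed set of size at least $n^{3/4}$. Therefore, except with probability
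$$O\big(L^2n^{-3/4}+L\sqrt n\,n^{-3/4}+Ln^{-1/4}\big)=O(n^{-1/20}),$$
the following three statements hold:

- the candidates are distinct;
- no candidate lies in $C\setminus Q_{>t_0}$;
- the initial term of each early special agent outside $I$ lies in $C$.

On this event, let $\Gamma$ be the set of marked chores. Then $\Gamma\subseteq Q_{>t_0}$. These chores remain in the virtual set through round $t_0$, so no direct or queueing agent receives them by then. Each lies in a prefix bundle, and so is allocated to an early special agent. Thus $\Gamma$ is admissible in Step 1, and
$$J_0-|\Gamma|=W:=\sum_{i\in I}(1-Y_i).$$

The summands of $W$ are independent and take values in $\{-1,0,1\}$. By Lemma 4, their means are nonpositive. The virtual process ignores the prefix bundles, so $W$ is independent of $D$. It remains to bound the unconditional probability that $D+F+W\ge1$.

If $F=0$, Lemmas 5 and 7(2) give $\Pr[D+W\ge1]\le1/2$.

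If $F\ge L^{3/4}$, then $\sigma\ge L^{3/4}$ and $\mathbb E(D+F+W)\le-\varepsilon\sigma/2$. Chebyshev's inequality gives
$$\Pr[D+F+W\ge1]=O\Big(\frac{\sigma+L}{\sigma^2}\Big)=O(L^{-1/2}).$$

### Step 3: proof of Theorem 1(a)

We have shown that, conditional on $J$, a run is unsuccessful with probability at most $\frac12+O(n^{-1/20})$ if $F=0$, and with probability $O(n^{-1/20})$ if $F\ge L^{3/4}$.

The proof of Theorem 1(b) was also conditional on $J$. Since $\rho\le n$, outcomes with $\rho>2$ contribute at most $ne^{-\Omega(n)}$ to the conditional expectation. By (17),
$$\mathbb E[\rho\mid J]\le O(n^{-1/20})+\begin{cases}\frac12\cdot\frac32+\frac12\cdot2=\frac74&\text{if }F=0,\\[2pt] \frac74&\text{if }F\ge L^{3/4},\\[2pt] 2&\text{otherwise}.\end{cases}$$

Finally, let $\Lambda$ be the number of loose agents in the main phase. It depends only on the instance, and $F=(\Lambda-J)^+$. Hence
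$$\Pr[0<F<L^{3/4}]\le L^{-1/4}=O(n^{-1/20}).$$
Averaging over $J$ gives $\mathbb E\rho\le\frac74+O(n^{-1/20})$. ∎

## 8. Proof of Proposition 2

We randomize the nested-support construction of [2]. Let $|M|=25n$ and $r=\lfloor2n/5\rfloor$. Choose $M'\subseteq M$ uniformly of size $5n$, and then $M''\subseteq M'$ uniformly of size $n$.

The first $r$ agents have cost $1$ on $M$, the next $r$ have cost $1$ on $M'$, and the others have cost $1$ on $M''$. All other costs are zero. The three groups have MMS values $25$, $5$ and $1$.

Fix the algorithm's random seed. Unless an agent of the first group has ratio above $2$, that group leaves at least $25n-50r\ge5n$ chores. Its allocation does not depend on $M'$. So, with probability at least $2^{-25n}$, all of $M'$ remains unallocated.

In that case, unless an agent of the second group has ratio above $2$, at least $5n-10r\ge n$ chores of $M'$ remain. With conditional probability at least $2^{-5n}$, all of $M''$ remains. For $n\ge7$, only $n-2r<n/2$ agents are left, so one of them receives at least three chores of $M''$.

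Thus $\rho>2$ with probability at least $2^{-30n}$ for every seed. Averaging over the seed yields a fixed instance with the same bound. ∎

## References

[1] U. Feige and X. Huang. *On picking sequences for chores.* EC 2023; arXiv:2211.13951.

[2] H. Li, Z. Lin, H. Miao and X. Wu. *MMS Allocation for Chores with Online Agent Arrivals.* arXiv:2609.10960, 2026.

[3] H. Li, F. Wang and X. Wu. *Randomized Algorithm for MMS Allocation of Chores with Online Agent Arrivals.* arXiv:2610.15443, 2026.

[4] H. Scarf. *A min-max solution of an inventory problem.* In *Studies in the Mathematical Theory of Inventory and Production*, Stanford University Press, 1958.

[5] A. Srinivasan. *Distributions on level-sets with applications to approximation algorithms.* FOCS 2001.
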